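\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fo}{f_{\rm o}}
\newcommand{\fe}{f_{\rm e}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pf}{\noindent Proof. \quad}
\newcommand{\epf}{\hfill $\square$\medskip}
\begin{document}

\noindent
{\bf Universality of the scaled correlations for superimposed and decimated orthogonal ensembles with a parameter}

\begin{quote}\small
Forrester and Rains computed the scaled correlations of two parameter dependent families of matrix ensembles, for special Laguerre and Jacobi weights. We prove that their bulk, soft edge and Jacobi hard edge limits are universal. The odd and even labelled eigenvalues may carry two unrelated weights, so the parameter may depend on position and have either sign. In the bulk and at the hard edge we assume only a law of large numbers and regularity near the point of observation. The two families are the cases $\beta=2,4$ of a single interlaced ensemble, and our results hold for all $\beta>0$ in the bulk and at the soft edge, and for all $\beta\ge2$ at the hard edge. To reach irrational $\beta$ we prove the conjecture of Bourgade and Huang that the loop equations characterize the Sine${}_\beta$ and Airy${}_\beta$ processes for every $\beta>0$.
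\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
By classical results of Dyson, Gunson and Mehta, every second eigenvalue of a circular orthogonal ensemble forms a circular symplectic ensemble, and every second eigenvalue of two superimposed circular orthogonal ensembles forms a circular unitary ensemble. On the real line these identities hold only for a short list of weights \cite{FR01}. Baik and Rains \cite{BR} found that a parameter can be inserted into them. The resulting probability density functions (PDFs) have the form
\begin{equation}\label{pdf}
p={1\over C}\prod_{j=1}^n\fo(x_j)\fe(y_j)\prod_{1\le j<k\le n}(x_j-x_k)(y_j-y_k)\prod_{j,k=1}^n|x_j-y_k|^{\theta-1},
\end{equation}
where $x_1>y_1>\cdots>x_n>y_n$. We also write these coordinates as $t_1>\cdots>t_{2n}$, denote the exponent of $t_i-t_j$ by $e_{ij}\in\{1,\theta-1\}$, and put $\beta=2\theta$. When $\fo=\fe$, the case $\theta=2$ is an orthogonal ensemble and the case $\theta=1$ is a superposition of two. The ratio $\fo/\fe$ carries the parameter.

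Forrester and Rains \cite{FR04} solved the cases $\theta=1,2$ for the weights
\begin{equation}\label{cl}
(\fo,\fe)=\begin{cases}(e^{-(1-A)t/2},\,e^{-(1+A)t/2}),&t>0,\\
((1-t)^{(a-A-1)/2},\,(1-t)^{(a+A-1)/2}),&|t|<1.\end{cases}
\end{equation}
They expressed the correlations as determinants and quaternion determinants, and computed the scaled limits \cite[Props.~14--17]{FR04}. In \cite{FR05} they extended these ensembles to general $\theta$, realizing the $x_j$ as the zeros of a random rational function with poles at the $y_j$. Infinite analogues of that function appear in the bulk limits of Gaussian $\beta$ corners \cite{NV} and of Wigner minors \cite{Hu}, and at the soft edge of spiked ensembles \cite{BV,BGS}.

For ensembles with a single species, universality is known in the bulk and at the soft edge for large classes of potentials \cite{DG,BEY,Sh,BFG}, and at the hard edge for $\beta\ge1$ and polynomial potentials obeying a convexity condition \cite{RW}. These results do not cover (\ref{pdf}). For general weights neither species forms a $\beta$ ensemble, and in the bulk scaling the parameter changes $\log p$ by an amount of order $n$. To our knowledge the universality of the limits in \cite{FR04} has remained open, and it is the subject of this paper.

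We allow arbitrary measurable weights, depending on $n$, for which (\ref{pdf}) is normalizable, and write
$$
\fo=e^{-n\theta U_n},\qquad \fe=e^{-n\theta W_n},\qquad V_n=U_n+W_n,\qquad \mu_n={1\over n}\sum_{j=1}^n\delta_{y_j}.
$$
An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$. Our global hypothesis is a law of large numbers.
\begin{itemize}
\item[(G)] There is a probability measure $\mu$ such that, for each bounded Lipschitz $f$ and each $\epsilon>0$, we have $|\int f\,d(\mu_n-\mu)|\le\epsilon$ w.o.p.
\end{itemize}
Put $m(z)=\int d\mu(t)/(t-z)$. We say that a scaled ensemble {\it converges} if the two species converge jointly in law for the vague topology, and every $(k_1,k_2)$-point correlation converges, both vaguely and locally uniformly on the set where its arguments are distinct.

The bulk and soft edge limits have a common description. In the bulk let $\{Y_j\}$ be the Sine${}_\beta$ process of density $1/\pi$ \cite{VV}, and put $m_*(Z)=i\,{\rm sgn}\Im Z$. At the soft edge let $\{Y_j\}$ be the Airy${}_\beta$ process \cite{RRV}, extending to $-\infty$, and put $m_*(Z)=\sqrt Z$. Take gamma variables $\gamma_j$ of shape $\theta$ and mean one, independent of each other and of $\{Y_j\}$, and set
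\begin{equation}\label{M}
M(Z)=\lim_{L\to\infty}\Big\{m_*(iL)+\sum_j\gamma_j\Big({1\over Y_j-Z}-{1\over Y_j-iL}\Big)\Big\}.
\end{equation}
The proof below shows that this limit exists in probability. Let $\{X_j\}$ be the solutions of $M(X)=\alpha/(2\theta)$.

\begin{thm}\label{t1}
Let $\theta>0$. Assume {\rm (G)}, and that $U_n\to U$ and $W_n\to W$ in $C^4$ on a neighbourhood of a point $t_0$. Put $V=U+W$, and suppose that one of the following holds.
\begin{itemize}
\item[\rm (B)] Near $t_0$ the measure $\mu$ has a continuous density, with value $\rho>0$ at $t_0$. In this case put $b=1/(\pi\rho n)$.
\item[\rm (S)] Near $t_0$ the function $V$ is smooth and $V_n=V+O(1/n)$ in $C^4$. For some $\kappa>0$ we have $m(t_0+i\eta)+V'(t_0)/2\sim\kappa\sqrt{i\eta}$ as $\eta\downarrow0$. For each $\epsilon>0$ and each smooth $F$ that is bounded with all its derivatives, w.o.p.
\begin{equation}\label{S}
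x_1\le t_0+\epsilon,\qquad\Big|\iint F\,d\mu_n\,d\mu_n-\iint F\,d\mu\,d\mu\Big|\le\epsilon n^{-2/3}.
\end{equation}
In this case put $b=(\kappa n)^{-2/3}$.
\end{itemize}
Suppose that $b\,(\log(\fo/\fe))'(t_0)\to\alpha\in\mathbb R$, which is automatic in case {\rm (B)}. Then the points $(x_j-t_0)/b$, $(y_j-t_0)/b$ converge to $\{X_j\},\{Y_j\}$.
\end{thm}

For the hard edge, fix $a>-1$ and $a'$ with $\nu:=a+a'+\theta>-1$. Ram\'irez and Rider \cite{RR} proved that $n^2$ times the smallest eigenvalues of the $\beta$ ensemble with weight $t^\nu e^{-n\theta t}$ converge jointly in law to points $0<Y_1<Y_2<\cdots$. Put $Y_0=0$, and let $\{X_j\}$ be the zeros of
\begin{equation}\label{Mh}
\sum_{j\ge0}{\gamma_j\over Y_j-X},
\end{equation}
where now the $\gamma_j$ are independent gamma variables of unit scale and shapes $a+1,\theta,\theta,\dots$.

\begin{thm}\label{t2}
Let $\theta\ge1$ and assume {\rm (G)}. Suppose that both weights vanish for $t>t_0$, and that on a left neighbourhood of $t_0$
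$$
\fo(t)=(t_0-t)^ae^{-n\theta\tilde U_n(t)},\qquad\fe(t)=(t_0-t)^{a'}e^{-n\theta\tilde W_n(t)},
$$
with $\tilde U_n',\tilde W_n'$ continuous and uniformly bounded. Suppose that $\mu([t_0-r,t_0])\sim2\kappa\sqrt r/\pi$ as $r\downarrow0$, with $\kappa>0$. Then the points $(\kappa n)^2(t_0-x_j)$, $(\kappa n)^2(t_0-y_j)$ converge to $\{X_j\},\{Y_j\}_{j\ge1}$.
\end{thm}

The weights (\ref{cl}) satisfy these hypotheses. So for $\theta=1,2$ the limiting correlations are those of \cite{FR04}, which are thus valid for general weights.

We proceed as follows. Section 2 derives three integration by parts formulas, one of which is an approximate loop equation for the $y_j$ alone. Bourgade and Huang \cite{BH} proved that the limiting loop equations determine the point process when $\beta$ is rational, and conjectured this for all $\beta$. We prove their conjecture in Section 3, directly at the soft edge, and by reduction to a theorem of Assiotis \cite{As} in the bulk. Theorems \ref{t1} and \ref{t2} are proved in Section 4. In Section 5 we verify the global hypotheses for a large class of weights, and return to the classical cases.

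\section{Integration by parts for the interlaced ensemble}
\subsection{The rational function and its residues}
Assume the hypotheses of Theorem \ref{t1}, with $t_0=0$. Choose a small $\delta>0$ such that $\mu$ charges $(-4\delta,-3\delta)$, and in case (B) also $(3\delta,4\delta)$. Call the label $j$ {\it inner} if $x_j$ and $y_j$ both lie in $(-4\delta,4\delta)$, and {\it outer} otherwise. W.o.p.\ every coordinate in $[-3\delta,3\delta]$ has an inner label, and we take all expectations on this event. Every quantity below is bounded by a power of $n$, so the complement of any event that holds w.o.p.\ is negligible.

Following \cite{FR05}, introduce
\begin{equation}\label{R}
R(z)=\prod_{\rm inner}{z-x_j\over z-y_j}=1+\sum_{\rm inner}{w_j\over y_j-z},\qquad
{1\over R(z)}=1-\int{d\sigma(x)\over x-z},\quad\sigma=\sum_{\rm inner}c_k\delta_{x_k}.
\end{equation}
By interlacing $w_j,c_k>0$, and each family has sum $\sum_{\rm inner}(x_j-y_j)\le8\delta$. Put $\ell=R'/R$ and $\eta=|\Im z|$. Since $\log R=\sum\int_{y_j}^{x_j}dt/(t-z)$, we have $|R|+|\ell|\le C/\eta$ for $\eta\le1$. Divided differences are written $f[x,t]$, and we define
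$$
(Tf)(t)=f(t)+\int f[x,t]\,d\sigma(x),\qquad\hbox{so that}\quad\|Tf\|_{C^k}\le C\|f\|_{C^{k+1}}.
$$

For a vector field $v$ put $\cL[v]={\rm div}(pv)/p$. Then $\cL[Fv]=F\cL[v]+vF$, and
\begin{equation}\label{ibp}
\E\big(F\cL[v]+vF\big)=0
\end{equation}
provided the flow of $v$ is complete and $F$, $vF$, $\cL[v]$ are bounded. This follows by differentiating the change of variables given by the flow, and it extends linearly to complex fields. For $\phi$ supported in $(-2\delta,2\delta)$ we use the fields
$$
u^\phi=\sum_{i=1}^{2n}\phi(t_i)\,\partial_{t_i},\qquad v^\phi=\sum_{\rm inner}c_k\phi(x_k)\,\partial_{x_k}.
$$
The first is the usual source of loop equations; for multi-level and dynamical versions of these see \cite{DK,GH}. Neither field moves a coordinate outside $(-2\delta,2\delta)$, so the weights there are irrelevant. The flow of $u^\phi$ is clearly complete. So is that of $v^\phi$, because by the next lemma $v^\phi\log w_l=(T\phi)(y_l)$ is bounded, and hence no $x_k$ can reach a $y_l$.

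\begin{lemma}\label{l1}
Put $r(z)={1\over n\theta}\sum_{\rm outer}\big({1\over x_j-z}+{\theta-1\over y_j-z}\big)$. For inner $l$ we have
\begin{gather}
(Tf)(y_l)=\int{f(x)\,d\sigma(x)\over x-y_l},\qquad T\Big({1\over\cdot-z}\Big)(t)={1\over(t-z)R(z)},\qquad v^\phi\!\int f\,d\sigma=\int\phi\,Tf\,d\sigma,\label{T}\\
\cL[v^\phi]=\theta\sum_{\rm inner}(T\phi)(y_l)+\int\big(\phi'-n\theta(U_n'+r)\phi\big)\,d\sigma.\label{Lv}
\end{gather}
\end{lemma}

\pf The first two formulas follow from (\ref{R}) and $1/R(y_l)=0$. The third holds for $f=1/(\cdot-z)$, since $\partial_{x_k}\log R(z)=1/(x_k-z)$. It then holds for all $f$, because both sides are linear in the values of $f$ and $f'$ at the $x_k$. Finally $c_k=\prod_l(x_k-y_l)/\prod_{l\ne k}(x_k-x_l)$, so
$$
\partial_{x_k}\log(c_kp)=\theta\sum_{\rm inner}{1\over x_k-y_l}-n\theta(U_n'+r)(x_k),
$$
and this gives (\ref{Lv}). \epf

\subsection{The odd labelled coordinates}
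Fix a smooth $\chi$, supported in $(-2\delta,2\delta)$ and equal to 1 on $[-\delta,\delta]$, and put
$$
\phi_z(t)={\chi(t)\over t-z},\qquad\psi_z(t)={1-\chi(t)\over t-z},\qquad g=\chi\cdot(U_n'+r),\qquad s(z)=\int{d\mu_n(t)\over t-z}.
$$
We take $z$ in a region $|z|\le\min(\delta/2,K\eta)$, $\eta\ge1/(Kn)$, and constants may depend on $K$. For such $z$ we set $\chi(z)=1$, and $U_n'(z),W_n'(z),V_n'(z)$ denote the quadratic Taylor polynomials at 0. This defines $f[x,z]$ and $(Tf)(z)$ for $f=g,\chi U_n',\chi W_n'$. The Taylor remainder vanishes to third order and $|x|\le C|x-z|$. Hence $f[\cdot,z]$ is bounded in $C^2$, and
\begin{equation}\label{dd}
\partial_zf[x,z]=O(1),\qquad f[x,z]=f[x,0]+zf[x,0,0]+O(|z|^2).
\end{equation}
Define
\begin{align*}
\tau(z)&=(Tg)(z)+{1\over n}\sum_{\rm inner}(T\psi_z)(y_l)-{1\over n\theta}\int{\chi'(x)\,d\sigma(x)\over x-z},\\
B(z)&={1\over n}\sum_{\rm inner}{1\over y_l-z}+g(z),\qquad\cE(z)=B(z)-\tau(z)R(z).
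\end{align*}
By interlacing, any sum of differences $f(x_j)-f(y_j)$ is bounded by the total variation of $f$. This and (\ref{dd}) give
\begin{equation}\label{tau}
B(z)=s(z)+U_n'(z)+O(1/n),\qquad B'=s'+O(1),\qquad\tau(z)=\tau_0+\tau_1z+O(|z|^2),
\end{equation}
where $\tau_0,\tau_1$ are bounded real random variables.

\begin{prop}\label{p2}
Put $\cD_z=R(z)v^{\phi_z}$. Then for $z'\in\{z,\bar z\}$
\begin{equation}\label{Dz}
\cL[\cD_z]=n\theta\,\cE(z),\qquad|\cD_z\cE(z')|\le C|R(z)|/\eta.
\end{equation}
For $|y_j|,|y_l|<\delta/2$, put $D_j=w_jv^{\phi_{y_j}}$ and $\gamma_j=n\tau_0w_j$. Then (\ref{ibp}) applies to $D_j$, and
\begin{equation}\label{Dj}
\cL[D_j]=\theta-\theta\gamma_j+O(nw_j|y_j|),\qquad D_j\gamma_l=\delta_{jl}\gamma_l+O(nw_jw_l).
\end{equation}
\end{prop}

\pf Insert $\phi_z=1/(\cdot-z)-\psi_z$ in (\ref{Lv}), and use $\int g\,d\sigma/(x-z)=(Tg)(z)-g(z)/R(z)$. The result is
\begin{equation}\label{Lz}
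\cL[v^{\phi_z}]=n\theta\Big({B\over R}-\tau\Big)+\Big({1\over R}\Big)'+\int{(1-\chi)\,d\sigma\over(x-z)^2}.
\end{equation}
The last two terms add up to $-\int\chi\,d\sigma/(x-z)^2=-v^{\phi_z}\log R(z)$. This proves the first formula in (\ref{Dz}). Next,
\begin{equation}\label{DR}
\cD_zR(z')=R(z)R(z')\int{\chi\,d\sigma\over(x-z)(x-z')}=R[z,z']+O(|R(z)R(z')|),
\end{equation}
and $|R[z,z']|\le|R(z)|/\eta$. Apart from terms that $v^\phi$ annihilates, $\tau(z')$ has the form $\int f\,d\sigma$ with $f$ bounded in $C^2$. Since $\chi\,Tf$ is Lipschitz, (\ref{T}) gives
$$
\cD_z\tau(z')=R(z)\int{\chi\,Tf\over x-z}\,d\sigma=O(1+|R(z)|).
$$
As $\cD_zB=0$ and $|R|\le C/\eta$, the bound in (\ref{Dz}) follows.

The formula for $\cL[\cD_z]$ and (\ref{DR}) remain valid for real $z,z'$ away from the coordinates, if $g$ is given its true value. In that case $\tau(z)=\tau_0+O(|z|)$. Multiplying by $y_j-z$ and $y_l-z'$, and letting $z\to y_j$, $z'\to y_l$, we get
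$$
\cL[D_j]=\theta-n\theta w_j\tau(y_j),\qquad D_jw_l=\delta_{jl}w_l+O(w_jw_l).
$$
The second formula shows that the flow of $D_j$ does not reach the singularity of $\phi_{y_j}$, so this flow is complete. Finally $D_j\tau_0=w_jT(\chi\,Tf)(y_j)=O(w_j)$. \epf

\subsection{The even labelled coordinates}
The field $\cY_z=u^{\phi_z}+R(z)v^{\partial_z\phi_z}$ is chosen so that, without the cutoff, it moves the $y_j$ while keeping the residues $w_j$ fixed. Put
$$
q(z)=\int(\chi V_n')[t,z]\,d\mu_n(t)+\iint\psi_z[t,t']\,d\mu_n(t)\,d\mu_n(t')-\tfrac14V_n'(z)^2.
$$
By (\ref{dd}), $q(z)=q_0+q_1z+O(|z|^2)$ with $q_0,q_1$ real.

\begin{prop}\label{p3}
We have $\cY_zs(z')=-\partial_{z'}s[z,z']+O(1)$ and
$$
\cL[\cY_z]=-\theta n^2\Big(\big(s(z)+\tfrac12V_n'(z)\big)^2+q(z)\Big)+(\theta-1)ns'(z)+O\big(n(1+|s|+|R|)\big).
$$
\end{prop}

\pf The first formula is immediate. For the second, start from
\begin{equation}\label{Lu}
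\cL[u^\phi]=\sum_i\phi'(t_i)+\sum_{i<j}e_{ij}\phi[t_i,t_j]-n\theta\sum_j\big((U_n'\phi)(x_j)+(W_n'\phi)(y_j)\big).
\end{equation}
Take $\phi=1/(\cdot-z)-\psi_z$, and define $\lambda$ by $\sum_{j=1}^n1/(x_j-z)=ns-\lambda$. In the terms involving $\psi_z$ or $(\chi U_n')[\cdot,z]$ we may replace $x_j$ by $y_j$, at a total cost $O(n)$. Thus
$$
\cL[u^{\phi_z}]=-\theta n^2\big((s+\tfrac12V_n')^2+q\big)-ns'+n\theta(s+U_n')\lambda+\tfrac12(\lambda'-\lambda^2)+O(n).
$$
Now differentiate (\ref{Lz}) in $z$. Since $R\,(1/R)''=\ell^2-\ell'$ and $v^{\partial_z\phi_z}R(z)=-\frac12R\,(1/R)''+O(|R|)$, we find
$$
\cL[Rv^{\partial_z\phi_z}]=n\theta(B'-B\ell)+\tfrac12(\ell^2-\ell')+O(n|R|).
$$
The outer labels contribute $O(1)$ to $\lambda$ and $\lambda'$, so $\lambda=\ell+O(1)$ and $\lambda'=\ell'+O(1)$. Also $\ell=O(n)$. By (\ref{tau}), the terms containing $\ell$ and $\lambda$ therefore cancel in the sum, up to the stated error. \epf

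\section{Solutions of the limiting loop equations}
Let $S$ be a random Nevanlinna function, extended by $S(\bar Z)=\overline{S(Z)}$, whose spectral measure $\sum_j\delta_{Y_j}$ is a point configuration, possibly with multiplicities. Call $S$ a {\it solution} if it has finite moments and
\begin{equation}\label{loop}
\E\Big[\Big(S(Z)^2-m_*(Z)^2+{1-\theta\over\theta}S'(Z)\Big)F+{1\over\theta}\,\partial^ZF\Big]=0
\end{equation}
for all nonreal $Z$ and all polynomials $F$ in the values of $S$. Here $\partial^Z$ is the derivation with $\partial^ZS(Z')=\partial_{Z'}S[Z,Z']$. By \cite[Section 3]{BH}, Sine${}_\beta$ and Airy${}_\beta$ are the poles of solutions. The converse below is proved in \cite{BH} for rational $\beta$, which covers $\theta=1,2$, and is conjectured there in general.

\begin{prop}\label{p4}
For every $\theta>0$, the poles of a solution form the Sine${}_{2\theta}$ process if $m_*=\pm i$, and the Airy${}_{2\theta}$ process if $m_*=\sqrt Z$.
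\end{prop}

\subsection{Moment bounds}
We use the moment method of \cite{BMP,BH}. Put $\eta=|\Im Z|$, $P=S^2-m_*^2$ and $\Delta=S-m_*$. A Nevanlinna function obeys
\begin{equation}\label{nev}
|S'(Z)|\le|S(Z)|/\eta,\qquad|\partial^ZS(Z')|\le|S(Z)|/\eta^2\quad(Z'=Z,\bar Z).
\end{equation}
Taking $F=|P|^{k-2}\bar P$ in (\ref{loop}), with $k$ even, H\"older's inequality gives $\|P\|_k\le C\sqrt k\,\|S\|_k/\eta$. Since $|S|^2\le|P|+|m_*|^2$ and $|P|\ge|\Delta|\,|\Im m_*|$, it follows that
\begin{equation}\label{ll}
\|S\|_k\le C\Big(|m_*|+{\sqrt k\over\eta}\Big),\qquad\|\Delta\|_k\le{C\sqrt k\over\eta}\,{\|S\|_k\over|\Im m_*|}.
\end{equation}
In particular the law of $S$ is determined by its moments.

\subsection{The soft edge}
The idea is that of Watson's uniqueness theorem for asymptotic series. Let $H_k(Z_1,\dots,Z_k)$ be the difference of the values of $\E\prod_j\Delta(Z_j)$ for two solutions, so that $H_0=0$. With a hat marking omitted variables, (\ref{loop}) gives
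\begin{align}
-2m_*(Z_1)H_k={}&H_{k+1}(Z_1,Z_1,Z_2,\dots)+{1-\theta\over\theta}\Big(\partial_{Z_1}H_k+m_*'(Z_1)H_{k-1}(\hat Z_1)\Big)\nonumber\\
&+{1\over\theta}\sum_{j=2}^k\partial_{Z_j}\Big(m_*[Z_1,Z_j]H_{k-2}(\hat Z_1,\hat Z_j)+{H_{k-1}(\hat Z_j)-H_{k-1}(\hat Z_1)\over Z_1-Z_j}\Big).\label{H}
\end{align}
Take $\lambda$ with $|\arg\lambda|\le2\pi/5$ and $L=|\lambda|$ large. On the discs of radius $L/4$ about $\pm i\lambda$ we have $\eta\ge L/20$. Put $N=\lfloor L^{4/3}\rfloor$, and $r_l=(1+l/N)L/10$ for $0\le l\le N$. Expand $H_k$ in a Taylor series, with each variable centred at $i\lambda$ or $-i\lambda$, and with coefficients $h_\nu$. Let $|H_k|_l$ be the maximum of $\sum_\nu|h_\nu|r_l^{|\nu|}$ over the choices of centres. This norm is submultiplicative, and it does not increase when two variables are identified.

We bound the terms of (\ref{H}) for $k\le2N$, using $|\nu|^d(r_l/r_{l+1})^{|\nu|}\le CN^d$ for $d=1,2$. In passing from $|\cdot|_{l+1}$ to $|\cdot|_l$, a first derivative costs a factor $CN/L$. In the last term of (\ref{H}), each $j$ whose centre differs from that of $Z_1$ costs $CN/L^2$. The $j$ with the same centre together send a monomial of multi-degree $\nu$ to a polynomial of norm at most $\sum_j\binom{\nu_j}2r_l^{|\nu|-2}\le|\nu|^2r_l^{|\nu|-2}$, so their total cost is $CN^2/L^2$. The functions $1/m_*$ and $m_*'$ have norm $O(L^{-1/2})$, and $\partial_{Z_j}m_*[Z_1,Z_j]$ has norm $O(L^{-3/2})$. Hence
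$$
|H_k|_l\le{C\over\sqrt L}\Big(|H_{k+1}|_{l+1}+{N\over L}|H_k|_{l+1}+{N^2\over L^2}|H_{k-1}|_{l+1}+{N\over L^{3/2}}|H_{k-2}|_{l+1}\Big).
$$
Fix $k_0$ and put $d_l=\max_{k\le k_0+l}L^{-k/3}|H_k|_l$. Then $d_l\le CL^{-1/6}d_{l+1}$. By (\ref{ll}) and Cauchy's estimate, $|H_k|_N\le2(C\sqrt N/L)^k$ for $k\le2N$, so $d_N\le2$. Therefore $d_0\le2e^{-N}$ for large $L$.

Now fix points $u_j$, each within $1/10$ of $i$ or of $-i$. The function $\lambda\mapsto H_{k_0}(\lambda u_1,\dots,\lambda u_{k_0})$ is analytic and $O(\exp(-\frac12|\lambda|^{4/3}))$ in a sector of opening $4\pi/5$. In the variable $(\lambda-1)^{5/4}$ it is a bounded analytic function on a half plane that decays faster than every exponential. By the Phragm\'en--Lindel\"of principle it vanishes. So $H_{k_0}=0$ by analytic continuation. The two solutions have the same moments, and hence the same law. This proves Proposition \ref{p4} at the soft edge.

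\subsection{The bulk}
Assiotis \cite[Theorem 1.1]{As} proved, for all $\beta>0$, that Sine${}_\beta$ is the only point process with the following three properties, which we state for density $1/\pi$.
\begin{itemize}
\item[(i)] It is stationary.
\item[(ii)] It satisfies the canonical DLR equations. That is, given the configuration $\xi$ outside a bounded set and the number of points inside, the latter have density proportional to
$$\varrho=\prod_{j<k}|Y_j-Y_k|^\beta\prod_j\lim_{r\to\infty}\prod_{u\in\xi,\,|u|\le r}|1-Y_j/u|^\beta.$$
\item[(iii)] It has finite renormalized electric energy. This is the mean, per unit length, of the least squared $L^2$ norm of a planar field with divergence $2\pi(\sum\delta_{Y_j}-\pi^{-1}dt)$, after the divergent self energy of each point is subtracted.
\end{itemize}
We verify these for the poles of a solution.

\medskip\noindent{\it Stationarity.} The argument is of Mermin--Wagner type. Let $u^\phi=\sum\phi(Y_j)\partial_{Y_j}$. For $\phi=1/(\cdot-Z)$ we have $u^\phi=-\partial^Z$, and (\ref{loop}) reads
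\begin{equation}\label{ibp2}
\E(F\Lambda_\phi+u^\phi F)=0,\qquad\Lambda_\phi=-\theta P(Z)+(\theta-1)S'(Z).
\end{equation}
By Cauchy's formula, $F$ may also contain derivatives of $S$. Take $\phi_L(t)=L\Im(t-iL)^{-1}$, which increases to 1 as $L\to\infty$. By (\ref{ll}) the variables $\Lambda_{\phi_L}$ are bounded in $L^2$. Let $\Lambda$ be a weak limit along a subsequence. Then $\E(F\Lambda)=-\E(u^1F)$, where $u^1S=-S'$. Choose $F=\Lambda_{\phi_L}$. Cauchy's estimate gives $\|u^1F\|_2=O(1/L)$, so $\E\Lambda^2=0$. Thus $\E(u^1F)=0$ for all $F$. The moments of $S$, and so its law, are translation invariant.

\medskip\noindent{\it General test functions.} The number of points in $[t,t+1]$ is at most $2\Im S(t+i)$, so it has all moments. Comparing the number in $[0,r]$ with $\pi^{-1}\int_0^r\Im S(t+i\sqrt r)\,dt$, we see from (\ref{ll}) that it equals $r/\pi+O(\sqrt r\log r)$ in every $L^k$. So it is $r/\pi+O(r^{2/3})$ almost surely, and likewise for $[-r,0]$. Hence the products in (ii) converge. Moreover $S(Z)={\rm p.v.}\sum1/(Y_j-Z)$, since both sides tend to $i$ at $i\infty$.

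Let $\phi$ be a linear combination of functions $1/(\cdot-Z)$ with $\phi=O(t^{-2})$. Truncating to $|Y_j|\le r$ and letting $r\to\infty$ gives
\begin{equation}\label{Lam}
\Lambda_\phi=\sum_j\phi'(Y_j)+\theta\sum_{j\ne k,\ |Y_j-Y_k|\le1}\phi[Y_j,Y_k]+2\theta\sum_j\phi(Y_j)\,{\rm p.v.}\!\!\sum_{|Y_k-Y_j|>1}{1\over Y_j-Y_k}.
\end{equation}
The principal value is $O(|S(\lfloor Y_j\rfloor+i)|)$, so $\|\Lambda_\phi\|_k\le C_k\sup(1+t^2)(|\phi|+|\phi'|)$. In this norm every function in $C_c^\infty$ is a limit of such $\phi$, namely of Riemann sums for its Poisson integral. The same approximation applies to linear statistics $\sum f(Y_j)$, and by (\ref{ll}) the exponential series of the approximants may be inserted in (\ref{ibp2}) term by term. So (\ref{ibp2}) holds with (\ref{Lam}) for all $\phi\in C_c^\infty$, and for every polynomial or Schwartz function $F$ of finitely many linear statistics with $f\in C_c^\infty$.

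\medskip\noindent{\it Close pairs.} For $u\in[0,1]$, let $h$ be a smooth step rising from 0 to 1 on $[u-\epsilon,u+\epsilon]$, obtained by scaling a fixed profile. Take $F=\sum h'(Y_j)$, and let $\phi$ be $h$ times a fixed cutoff equal to 1 on $[-2,3]$. Since $\phi'\ge h'-C$, (\ref{Lam}) gives $\Lambda_\phi\ge F-\Gamma$, where $\Gamma$ has all moments and does not depend on $u$ or $\epsilon$. By stationarity $\E(u^\phi F)=\pi^{-1}\int hh''=-\E\sum h'(Y_j)^2$. Therefore
$$
\E\sum_{j\ne k}h'(Y_j)h'(Y_k)\le\E(\Gamma F).
$$
The left side is independent of $u$, and the integral of the right side over $u\in[0,1]$ is bounded uniformly in $\epsilon$. So the mean number of pairs in an interval of length $\epsilon$ is $O(\epsilon^2)$. In particular the process is simple.

\medskip\noindent{\it The DLR equations.} Let $\phi$ be supported in a bounded open interval. Functions of the exterior configuration and of the number of interior points are annihilated by $u^\phi$, so (\ref{ibp2}) holds conditionally on them. By (\ref{Lam}), $\Lambda_\phi={\rm div}(\varrho u^\phi)/\varrho$. Near any point of the open chamber of ordered interior points, linear statistics provide coordinates and cutoffs, and each $\partial_{Y_j}$ agrees with some $u^\phi$. So the conditional law divided by $\varrho$ has zero gradient, in the sense of distributions, on this connected chamber. This proves (ii) for intervals, and it follows for their subsets by further conditioning.

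\medskip\noindent{\it The energy.} The field $-\bar\Delta$ has the required divergence. By (\ref{ll}), the region $\eta\ge1$ contributes a finite mean energy per unit length. For $\eta\le1$ and $\Re Z\in[0,1]$, we have $\Delta(Z)=\sum_{|Y_j|\le3}1/(Y_j-Z)+O(1+|S(i)|)$. After the self energies are subtracted, each pair of these points contributes $O(1+|\log|Y_j-Y_k||)$, uniformly in the regularization. The sum has finite mean by the bound on close pairs, and the ergodic theorem gives (iii). This completes the proof of Proposition \ref{p4}.

\section{Scaled limits of the correlations}
\subsection{The bulk and the soft edge}
We return to the notation of Section 2. Apply (\ref{ibp}) to $\cD_z$, with $F=|\cE|^{k-2}\bar\cE$ and $k$ even. Then (\ref{Dz}) and H\"older's inequality give
\begin{equation}\label{Eb}
\|\cE(i\eta)\|_k^2\le{C_k\over n\eta}\,\|R(i\eta)\|_k.
\end{equation}

\begin{lemma}\label{l5}
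There is $c>0$ such that $\tau_0\ge c$ w.o.p. For each nonreal $Z$ we have $(nb)^2q(bZ)\to-m_*(Z)^2$ in every $L^k$.
\end{lemma}

\pf For each fixed small $\eta$, (\ref{Eb}), (\ref{tau}) and (G) show that w.o.p.
\begin{equation}\label{mac}
(\tau_0+i\eta\tau_1)R(i\eta)=m(i\eta)+U'(0)+O(\eta).
\end{equation}
In case (B) use this for $\eta=2^{-l}$, $l_0<l\le2l_0$. By (\ref{R}), the sum of $\eta|\Re R(i\eta)|$ over these values is bounded, so one term is $O(1/l_0)$. For $l_0$ large, the imaginary part of (\ref{mac}) then gives $\tau_0\Im R(i\eta)\ge\pi\rho/2$. As $0\le\Im R\le C/\eta$, this bounds $\tau_0$ below.

In case (S), the assumption on $\alpha$ forces $U'(0)=V'(0)/2$. For small $\eta$ the right side of (\ref{mac}) therefore has modulus at least $\kappa\sqrt\eta/2$ and argument within $0.1$ of $\pi/4$. By (\ref{S}), w.o.p.
$$
0\le\arg R(i\eta)=\sum_{\rm inner}\int_{y_j}^{x_j}{\eta\,dt\over t^2+\eta^2}\le{\pi\over2}+0.1.
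$$
So $\tau_0+i\eta\tau_1$ has modulus bounded below, and argument at most $\pi/4+0.2$ in absolute value. Again $\tau_0\ge c$.

By (G), the quantities $q(i\eta),q_0,q_1$ converge in every $L^k$ to constants $q^\infty(i\eta),q_0^\infty,q_1^\infty$. Since $\E\cL[\cY_z]=0$, Proposition \ref{p3} gives $q^\infty(z)=-(m(z)+V'(z)/2)^2$ for $z=i\eta$. Let $\eta\to0$. In case (B), $q_0^\infty$ is real and $\Im m(i\eta)\to\pi\rho$, so $q_0^\infty=\pi^2\rho^2=(nb)^{-2}$. In case (S) we get $q_0^\infty=0$ and $q_1^\infty=-\kappa^2=-n^{-2}b^{-3}$, while $(nb)^2q_0\to0$ by (\ref{S}). \epf

We now prove convergence in law in Theorem \ref{t1}. Define the Nevanlinna functions
$$
S_n(Z)=nb\big(s(bZ)+\tfrac12V_n'(0)\big),\qquad M_n(Z)=nb\max(\tau_0,c)R(bZ).
$$
On any compact set, w.o.p., the zeros of $M_n$ are the points $x_j/b$, and its spectral measure is $\sum\gamma_j\delta_{y_j/b}$ with $\gamma_j$ as in Proposition \ref{p2}. Note that $nb^2\to0$. By (\ref{tau}), (\ref{Eb}) and Lemma \ref{l5}, at $Z=iL$ with $L$ fixed,
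\begin{equation}\label{SM}
\Big\|S_n-{\alpha\over2\theta}-M_n\Big\|_k\le\Big({C_k\|M_n\|_k\over L}\Big)^{1/2}+o(1)(1+\|M_n\|_k),
\end{equation}
where $C_k$ does not depend on $L$. In particular $\|M_n(i)\|_k\le C_k(1+\|S_n(i)\|_k)$. We recall that any Nevanlinna function obeys $|f(Z)|\le C_Z|f(i)|$.

\medskip\noindent{\it The poles.} Apply (\ref{ibp}) to $-b^2\cY_{bZ}/\theta$. By Proposition \ref{p3} and Lemma \ref{l5}, $S_n$ satisfies (\ref{loop}) up to two errors. The factor multiplying $F$ contains an extra term of $L^k$ norm $o(1)(1+\|S_n(i)\|_k)$, and each $\partial^ZS_n(Z')$ is changed by $o(1)$. Take $Z=i$ and $F=|S_n|^{k-4}\bar S_n^2$, with $k\ge4$ even. By (\ref{nev}),
$$
\|S_n(i)\|_k^k\le C_k\big(1+\|S_n(i)\|_k^{k-1}\big).
$$
So all moments of $S_n(i)$ and $M_n(i)$ are bounded. Along a subsequence, $(S_n,M_n)$ therefore converges in law, locally uniformly off the real axis, to a pair $(S,M_\infty)$. The spectral measures converge vaguely, and $S$ is a solution of (\ref{loop}). By Proposition \ref{p4} its poles $\{Y_j\}$ have the asserted law. In particular they are simple.

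\medskip\noindent{\it The residues.} Let $f$ be real, continuous and compactly supported. Put $f_j=f(y_j/b)$ and
$$
F_t=\prod_j(1-itf_j/\theta)^\theta e^{itf_j\gamma_j},\qquad\hbox{so that}\quad\partial_tF_t=\sum_jif_j\Big(\gamma_j-{\theta\over\theta-itf_j}\Big)F_t.
$$
Let $G$ be a bounded function of the $y_j$ that vanishes when more than a fixed number of the $y_j/b$ lie in the support of $f$. Apply (\ref{ibp}) to $D_j$ and $GF_t$. By (\ref{Dj}),
$$
|\partial_t\E(GF_t)|\le C\,\E\Big[n\sum\nolimits'w_j\Big(b+\sum\nolimits'w_l\Big)\Big],\qquad0\le t\le1,
$$
where the primed sums are over the support of $f$. Since $n\sum'w_j\le C|M_n(i)|$, this tends to zero. Thus $\E(GF_1)=\E G+o(1)$. In the limit, the masses $\gamma_j$ of the spectral measure of $M_\infty$ satisfy
$$
\E\Big(e^{i\sum f(Y_j)\gamma_j}\,\Big|\,\{Y_j\}\Big)=\prod_j\big(1-if(Y_j)/\theta\big)^{-\theta}.
$$
So they are independent gamma variables of shape $\theta$ and mean one, independent of $\{Y_j\}$.

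\medskip\noindent{\it The zeros.} Let $n\to\infty$ and then $L\to\infty$ in (\ref{SM}). With (\ref{ll}) this gives $M_\infty(iL)-m_*(iL)\to-\alpha/(2\theta)$ in $L^2$. So the Nevanlinna representation of $M_\infty$ has no linear term, the limit (\ref{M}) exists, and $M_\infty=M-\alpha/(2\theta)$. The poles of $M_n$ converge to distinct points, with positive limiting masses, so by Hurwitz's theorem the zeros converge too. The limit does not depend on the subsequence.

\subsection{The hard edge}
Here we use monotone sandwiching, a device familiar from the study of non-intersecting paths. Change variables to $\kappa^2(t_0-t)$, so that the coordinates become $0<t_1<\cdots<t_{2n}$ and $\kappa=1$.

Consider first the reference weights $\fo=t^a$, $\fe=t^{a'}e^{-n\theta t}$. By the Dixon--Anderson integral (see \cite{FR05}), the even labelled coordinates form the $\beta$ ensemble with weight $t^\nu e^{-n\theta t}$. Given these, the odd labelled coordinates are the zeros of the finite analogue of (\ref{Mh}). Hypothesis (G) holds with the Marchenko--Pastur law on $[0,4]$, for which $\kappa=1$.

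To control the tail of (\ref{Mh}), put $Y_j=n^2t_{2j}$ and $Q=\sum_{j>N}1/Y_j$. For the marginal PDF of the $Y_j$, the field $v=\sum_{j>N}\partial_{Y_j}$ has $\cL[v]\ge(\nu+2\theta N)Q-\theta$ and $vQ\ge-Q^2$. This PDF vanishes at $Y_{N+1}=Y_N$, so integration by parts gives
\begin{equation}\label{tail}
(\nu+2\theta N-k)\,\E Q^{k+1}\le\theta\,\E Q^k\qquad(0\le k<\nu+2\theta N).
\end{equation}
The case $k=0$ shows that the tail of (\ref{Mh}) is small, uniformly in $n$. With \cite{RR}, this proves convergence in law for the reference weights. The other cases show that $\sum_i(1+n^2t_i)^{-1}$ has bounded moments.

Now let $t_i$ be the given ensemble, and let $t_i^*$ be the reference ensemble multiplied by $1+\epsilon$, where $0<\epsilon<1/2$. By (G) and the hypothesis on $\mu$, there is a small $\delta'>0$ such that for every $\delta\in(0,\delta')$, w.o.p.
$$
C^{-1}(j/n)^2\le t_j\le(1-\epsilon/2)\,t_j^*\le C(j/n)^2\qquad(\delta n\le j\le\delta'n),
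$$
with $C$ an absolute constant. Put $k=\lfloor\delta n\rfloor$, and condition both ensembles on coordinates $j>k$ obeying these bounds. The first $k$ coordinates then have densities $p$ and $p^*$, with the same pair factors and with one body weights $\varphi_i$ and $\varphi_i^*$. For $0<u<t_{k+1}$,
$$
{d\over du}\log{\varphi_i^*(u)\over\varphi_i(u)}=\sum_{j>k}e_{ij}\Big({1\over t_j-u}-{1\over t_j^*-u}\Big)+O(n).
$$
Since $\theta\ge1$, all $e_{ij}$ are nonnegative, and $e_{ij}=1$ for every second $j$. For $j\le\delta'n$ the bracket is at least $\epsilon/(2t_j)$. So for small $\delta$ these terms contribute at least $c\epsilon n/\delta$, while the rest contribute $O(n/\delta'^2)$. If $\delta$ is small enough, $\varphi_i^*/\varphi_i$ is therefore increasing. It is infinite between $t_{k+1}$ and $t_{k+1}^*$.

Each pair factor is log-supermodular on the ordered chamber, so
$$
p^*(t\vee t')\,p(t\wedge t')\ge p(t)\,p^*(t').
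$$
By the Holley--Preston theorem \cite{Pr}, this inequality implies that $p^*$ stochastically dominates $p$. Exchanging the roles of the two ensembles gives a lower bound by the reference ensemble divided by $1+\epsilon$. Letting $n\to\infty$ and then $\epsilon\to0$ proves convergence in law in Theorem \ref{t2}. The lower bound and (\ref{tail}) also show that $\sum_i(1+n^2t_i)^{-1}$ has bounded moments for the given ensemble.

\subsection{Convergence of the correlation functions}
In all three regimes, the number of scaled points in a compact set has bounded moments. So the correlations converge vaguely. The next lemma and the Arzel\`a--Ascoli theorem complete the proofs of Theorems \ref{t1} and \ref{t2}.

\begin{lemma}
The scaled $(k_1,k_2)$-point correlations $\rho_n$ are uniformly bounded and equicontinuous on any product of disjoint compact intervals, taken in $(0,\infty)$ at the hard edge.
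\end{lemma}

\pf Work in the scaled variables. Let $\phi$ be smooth, supported in $[-K,K]$ and away from a hard edge, equal to 1 on one of the intervals and to 0 on the others. We claim that $\cL[u^\phi]$ has bounded moments. In (\ref{Lu}), the pairs within $[-2K,2K]$ are controlled by the number of points there. The other terms have the form $\sum_i\phi(t_i)\Phi_i$, where $\Phi_i$ is the force due to the weight and to the distant points. By interlacing, $\Phi_i=-\theta\Re S_n(i)+O(1+\Im S_n(i))$ in the bulk and at the soft edge. At the hard edge $\Phi_i=O(1+\sum_j(1+t_j)^{-1})$. This proves the claim.

Let $f$ be a test function on the product of intervals, and apply (\ref{ibp}) to the sum of $f$ over all tuples of points. With $1/k+1/k'=1$, H\"older's inequality gives
$$
\Big|\int\rho_n\,\partial_if\Big|\le C_k\Big(\int\rho_n|f|^{k'}\Big)^{1/k'}.
$$
So $\int|\nabla\rho_n|^k\rho_n^{1-k}$ is bounded, and $\rho_n^{1/k}$ is bounded in the Sobolev space $W^{1,k}$. Take $k>k_1+k_2$ and apply Morrey's inequality. \epf

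\section{Discussion}
\subsection{Weights that satisfy the global hypotheses}
Let $V$ be smooth on a closed interval $I$. Suppose that its equilibrium measure $\mu$, the minimizer of $\int V\,d\mu-\iint\log|t-t'|\,d\mu\,d\mu$, has a density in $L^k$ for some $k>1$. This is so for every real analytic $V$ with the growth assumed below, whatever the number of cuts. Consider weights on $I$ of the form
$$
\fo=\omega_{\rm o}\,e^{-n\theta(V/2+h_n)},\qquad\fe=\omega_{\rm e}\,e^{-n\theta(V/2-h_n)}.
$$
Here $h_n'$ and $h_n''$ are uniformly bounded, and $\omega_{\rm o},\omega_{\rm e}$ are products of fixed nonnegative powers of the distances to the finite endpoints of $I$. If $I$ is unbounded we assume either that $V(t)/|t|\to\infty$, or that we are in the {\it Laguerre case} $I=[0,\infty)$, $V=t$, $h_n=-A_nt/2$, $A_n\to A<1$.

Let $\zeta(t)=V(t)/2-\int\log|t-t'|\,d\mu(t')$, shifted by a constant so that $\zeta\ge0$ with equality on the support of $\mu$. We call $V$ one-cut regular if $I=\mathbb R$, the support is a single interval, the density is positive inside it with square root zeros at the ends, and $\zeta>0$ outside it.

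\begin{prop}\label{p7}
For every $\theta>0$ these weights satisfy {\rm (G)}. They satisfy (\ref{S}) at the right endpoint $t_0$ of the support in the Laguerre case with $A=0$. They also do so if $V$ is one-cut regular and, for each $\epsilon>0$,
\begin{equation}\label{force}
\liminf_{n\to\infty}\,\inf_{t\ge t_0+\epsilon}\big(V'(t)/2+m(t)-|h_n'(t)|\big)>0.
\end{equation}
\end{prop}

\pf Put $\Pi=\prod_{i<j}(t_i-t_j)^{(-1)^{j-i-1}}$ and $d=1+t_1-t_{2n}$. For each $i$ the distances $t_i-t_j$ increase with $j$, so $d^{-2n}\prod_i(t_i-t_{i+1})\le\Pi\le d^{2n}$. The pair factors in (\ref{pdf}) equal $\Pi^{\theta/2-1}\prod_{i<j}(t_i-t_j)^{\theta/2}$. Let $\mathcal F$ be the logarithmic energy of $\sum\delta_{t_i}-2n\mu$, with the diagonal omitted. Then
$$
p={G\over K}\,e^{-\theta\mathcal F/4-n\theta\sum\zeta(t_i)},\qquad G=\Pi^{\theta/2-1}\prod_j\omega_{\rm o}(x_j)\omega_{\rm e}(y_j)e^{n\theta(h_n(y_j)-h_n(x_j))}.
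$$
We use the standard bounds obtained by smearing each charge over a circle of radius $n^{-C}$; see \cite[Section 2]{BLS}. They state that $\mathcal F\ge-Cn\log n$, and that
$$
\Big|\sum f(t_i)-2n\int f\,d\mu\Big|\le C\|f\|_{C^1}(\mathcal F+Cn\log n)^{1/2}
$$
for $f$ supported in a fixed compact set. Jensen's inequality, with independent points of law $\mu$, gives $\log K\ge-Cn\log n$.

By interlacing and the growth assumption, $\sum_j(h_n(y_j)-h_n(x_j))\le C+(1-2c)\sum\zeta(t_i)$ for some $c>0$. Also $\zeta$ grows at least linearly, and $\theta/2-1>-1$. Hence $\int G\,e^{-(1-c)n\theta\sum\zeta(t_i)}\,dt\le e^{Cn\log n}$. It follows that $\mathcal F+n\sum\zeta(t_i)\le n^{1.1}$ w.o.p., which implies (G).

Under the further assumptions, this shows that w.o.p.\ only $O(n^{0.1})$ coordinates lie at a fixed distance from the support, and that
\begin{equation}\label{conc}
\Big|\int f\,d(\mu_n-\mu)\Big|\le Cn^{-0.45}\|f\|_{C^1}\quad\hbox{for all }f.
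\end{equation}
Suppose that these bounds hold and that $x_1>t_0+3\epsilon$. Divide $[t_0+2\epsilon,t_0+3\epsilon]$ into $\lfloor n^{0.2}\rfloor$ equal parts. One of them is empty. Move the $k\ge1$ coordinates above it down by half its length. By (\ref{force}), which also holds in the Laguerre case, the weights and the coordinates below $t_0+\epsilon$ increase $p$ by a factor at least $e^{ckn^{0.8}}$. The other coordinates change it by a factor $e^{O(kn^{0.1})}$. For each $k$ and each choice of the empty part this move is a translation. So the event has probability $O(n\,e^{-c'n^{0.8}})$, which proves the first part of (\ref{S}).

For smooth $f$, \cite[Section 3.3]{BLS} provides a smooth, compactly supported $\phi$ such that $\Xi\phi:=2\int\phi[\cdot,t]\,d\mu(t)-V'\phi$ equals $f$ plus a constant near the support of $\mu$. The Laguerre case reduces to the Gaussian one by $t=u^2$, and then $\phi(0)=0$. By (\ref{Lu}), interlacing and the Euler--Lagrange equation, $\cL[u^\phi]=\theta n^2J+O(n)$, where
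$$
J=\int\Xi\phi\,d(\mu_n-\mu)+\iint\phi[t,t']\,d(\mu_n-\mu)^{\otimes2}.
$$
As $u^\phi J=O(1)$, (\ref{ibp}) with $F=J^{k-1}$ gives $\|J\|_k\le C_k/n$ for even $k$. Applying (\ref{conc}) twice, the integral of a smooth kernel against $(\mu_n-\mu)^{\otimes2}$ is $O(n^{-0.9})$ w.o.p. Therefore so is $\int f\,d(\mu_n-\mu)$, and the second part of (\ref{S}) follows. \epf

\subsection{The superimposed and decimated ensembles}
Let $\theta=1$ or $2$. For the Jacobi weights in (\ref{cl}) the $y_j$ form a Jacobi unitary or symplectic ensemble, so (G) holds. Theorem \ref{t1} then applies in the bulk when $A$ is proportional to $n$, and Theorem \ref{t2} applies at $t=1$ when $A$ is fixed. After the substitution $t\mapsto n\theta t$, Proposition \ref{p7} covers the soft edge of the Laguerre weights when $A$ is proportional to $n^{-1/3}$. Up to a linear change of scale, our limits are therefore those whose correlations are given in \cite[Props.~14--17]{FR04}. The bulk formulas there assume $\alpha\le0$. By (\ref{M}), the process with parameter $-\alpha$ is the mirror image of that with parameter $\alpha$, so the remaining values follow by reflection.

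In Theorem \ref{t1} the law of $\{Y_j\}$ does not depend on $\alpha$. So the identities that turn superimposed and decimated orthogonal ensembles into unitary and symplectic ones, which for finite $n$ need special weights, hold in these scaled limits for general weights and every value of the parameter.

\subsection{Cases not covered}
Theorem \ref{t2} needs $\theta\ge1$. It also excludes the second hard edge scaling of \cite{FR04}, in which the smooth part of $\log(\fo/\fe)$ varies on the microscopic scale. At the soft edge we have verified (\ref{S}) only for a single cut. Our convergence there is on compact sets of the scaled variable, and the law of the largest eigenvalue would require a further tail estimate.

\begin{thebibliography}{99}\small
\bibitem{As} T.~Assiotis, Uniqueness for DLR equations of Sine${}_\beta$, arXiv:2609.06832.
\bibitem{BR} J.~Baik and E.M.~Rains, Algebraic aspects of increasing subsequences, Duke Math. J. 109 (2001).
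\bibitem{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet, Transport maps for $\beta$-matrix models and universality, Comm. Math. Phys. 338 (2015).
\bibitem{BLS} F.~Bekerman, T.~Lebl\'e and S.~Serfaty, CLT for fluctuations of $\beta$-ensembles with general potential, arXiv:1706.09663.
\bibitem{BV} A.~Bloemendal and B.~Vir\'ag, Limits of spiked random matrices I, arXiv:1011.1877.
\bibitem{BEY} P.~Bourgade, L.~Erd\H{o}s and H.-T.~Yau, Universality of general $\beta$-ensembles, arXiv:1104.2272; Edge universality of beta ensembles, arXiv:1306.5728.
\bibitem{BH} P.~Bourgade and J.~Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.
\bibitem{BMP} P.~Bourgade, K.~Mody and M.~Pain, Optimal local law and central limit theorem for $\beta$-ensembles, Comm. Math. Phys. 390 (2022).
\bibitem{BGS} A.~Bykhovskaya, V.~Gorin and S.~Sodin, How weak are weak factors? Uniform inference for signal strength in signal plus noise models, arXiv:2507.18554.
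\bibitem{DG} P.~Deift and D.~Gioev, Universality in random matrix theory for orthogonal and symplectic ensembles, arXiv:math-ph/0411075.
\bibitem{DK} E.~Dimitrov and A.~Knizel, Multi-level loop equations for $\beta$-corners processes, arXiv:2108.07710.
\bibitem{FR01} P.J.~Forrester and E.M.~Rains, Inter-relationships between orthogonal, unitary and symplectic matrix ensembles, arXiv:solv-int/9907008.
\bibitem{FR04} P.J.~Forrester and E.M.~Rains, Correlations for superpositions and decimations of Laguerre and Jacobi orthogonal matrix ensembles with a parameter, arXiv:math-ph/0211041.
\bibitem{FR05} P.J.~Forrester and E.M.~Rains, Interpretations of some parameter dependent generalizations of classical matrix ensembles, arXiv:math-ph/0211042.
\bibitem{GH} V.~Gorin and J.~Huang, Dynamical loop equation, Ann. Probab. 52 (2024).
\bibitem{Hu} J.~Huang, Eigenvalues for the minors of Wigner matrices, Ann. Inst. H. Poincar\'e Probab. Statist. 58 (2022).
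\bibitem{NV} J.~Najnudel and B.~Vir\'ag, The bead process for beta ensembles, arXiv:1904.00848.
\bibitem{Pr} C.J.~Preston, A generalization of the FKG inequalities, Comm. Math. Phys. 36 (1974).
\bibitem{RR} J.A.~Ram\'irez and B.~Rider, Diffusion at the random matrix hard edge, Comm. Math. Phys. 288 (2009).
\bibitem{RRV} J.A.~Ram\'irez, B.~Rider and B.~Vir\'ag, Beta ensembles, stochastic Airy spectrum, and a diffusion, J. Amer. Math. Soc. 24 (2011).
\bibitem{RW} B.~Rider and P.~Waters, Universality of the stochastic Bessel operator, arXiv:1610.01637.
\bibitem{Sh} M.~Shcherbina, Change of variables as a method to study general $\beta$-models: bulk universality, J. Math. Phys. 55 (2014).
\bibitem{VV} B.~Valk\'o and B.~Vir\'ag, Continuum limits of random matrices and the Brownian carousel, Invent. Math. 177 (2009).
\end{thebibliography}
\end{document}
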